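\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\newcommand{\partie}[1]{\par\bigskip\noindent{\large\bfseries #1}\par\nopagebreak}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A direct proof of Kraus's criterion for Fermat's Last Theorem over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a totally real field $K$ in which $2$ is totally ramified, Kraus deduced the asymptotic
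Fermat's Last Theorem from a condition modulo $4$ on the rational Hilbert newforms whose level is
the prime above $2$. He assumed either that $K$ has narrow class number $1$ or that certain
elliptic curves over $K$ are modular. We give one short proof which covers both cases and needs
neither assumption. Quadratic twists replace the $S$-unit equation, the ray class field modulo $4$
and the computation of minimal models at $2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a totally real number field of degree $d$ in which $2$ is totally ramified. We
write $2O_K=\LL^d$, so that $O_K/\LL=\F_2$. The prime ideals other than $\LL$ are called odd. The
\emph{asymptotic Fermat's Last Theorem over $K$} asserts that
\begin{equation}\label{eq:fermat}
a^p+b^p+c^p=0,\qquad a,b,c\in K^*,
\end{equation}
is soluble for only finitely many primes $p$. The main result of Kraus's paper \cite{Kr} is a
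criterion for this in terms of Hilbert modular forms. Our purpose is to simplify its proof.

\subsection{The criterion of Freitas and Siksek}
By \cite[Th.~3]{FS}, the asymptotic theorem holds over $K$ under the following condition.

\smallskip
\textbf{(FS)}: if $\lambda\in K$ and both $\lambda$ and $1-\lambda$ are units at all odd primes,
then $|v_\LL(\lambda)|\le 4d$.
\smallskip

Their proof starts by lowering the level of the Frey curve. A comparison of conductors then allows
one to attach an elliptic curve to the resulting newform. This curve is studied through its inertia
images and parametrized by a solution $\lambda$ of the $S$-unit equation.

\subsection{The condition (C)}
A \emph{newform} will mean a cuspidal Hilbert newform $\ff$ over $K$ of parallel weight $2$ and
trivial character. It is \emph{rational} if the field $\Q_\ff$ generated by its eigenvalues
$a_\fq(\ff)$ is $\Q$. Kraus's condition reads as follows.

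\smallskip
\textbf{(C)}: no rational newform $\ff$ of level $\LL$ satisfies, for every odd prime $\fq$,
\begin{equation}\label{eq:cong}
a_\fq(\ff)\equiv \Norm(\fq)+1 \pmod 4 .
\end{equation}

He shows \cite[Th.~2]{Kr} that (C) is equivalent to (FS) under the following hypothesis.

\smallskip
\textbf{(M)}: the elliptic curves over $K$ with conductor $\LL$ and full rational $2$-torsion are
modular.
\smallskip

The theorem of Freitas and Siksek then gives the first form of his criterion: (C) and (M) together
imply the asymptotic theorem \cite[Th.~3]{Kr}.

\subsection{The narrow class number}
Let $h_K$ and $h_K^+$ be the class number and the narrow class number of $K$. In the second form of
the criterion \cite[Th.~4]{Kr}, (M) is replaced by $h_K^+=1$. This has a separate proof. Kraus shows
that the ray class field modulo $4$ is $K$, normalizes the solution modulo $4$, and computes a
minimal model at $\LL$. He also uses the general irreducibility theorem of \cite{Kr07}.

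Freitas, Kraus and Siksek later proved the asymptotic theorem whenever $h_K^+$ is odd, (C) being
automatic in that case (\cite{FKS1}, with a simplification in \cite{FKS2}). Their argument
goes through the criterion of \cite{FS}.

\subsection{The method and its sources}
We show directly that infinitely many exponents in \eqref{eq:fermat} produce a newform forbidden by
(C). The difficulty is to reach the level $\LL$ exactly. At each prime the Frey curve has a local
semistable quadratic twist, and one needs a global character which performs these twists together.
When $h_K^+$ is odd, class field theory supplies it in a few lines. In general we tolerate a fixed
set of extra primes in the level and remove them at the end. The character that removes them is a
diagonal entry, modulo $4$, of the $2$-adic representation of the newform.

The deep results that we quote are Theorems~\ref{th:mod} to~\ref{th:ES} below. The first three
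(modularity, Merel's theorem and level lowering) underlie all the proofs mentioned above. The fourth
(a known case of Eichler--Shimura) is also used in \cite{FS} and in \cite[Th.~2]{Kr}. Our proof of
the criterion needs it only when $h_K^+$ is even. We use neither the criterion of \cite{FS} nor any
result of \cite{Kr}.

Several ideas come from earlier work. Proposition~\ref{pr:form} is an argument of Mazur, adapted to
totally real fields in \cite{FS}. Proposition~\ref{pr:irr} follows the usual study of isogeny
characters \cite{Se,Mo,Kr07} and, like \cite{SS}, exploits a fixed multiplicative prime. It is short
here because reciprocity can be applied to the number $2$. The first part of Lemma~\ref{le:matrix}
is a case of a theorem of Katz \cite{Ka}, and its proof is essentially that of
\cite[Lemma~2.1]{FK}. The closest precedent for the final twist is due to Freitas and Kraus
\cite[Lemma~4.3]{FK}. Over real quadratic fields in which $2$ is inert, they remove odd ramification
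with a diagonal entry modulo $4$, in a basis which diagonalizes a complex conjugation. We adapt the
basis to the Tate curve at $\LL$, so that the same twist also controls the level at $\LL$.

\partie{Part 1. Statement of the results}

\section{The asymptotic Fermat theorem}

\begin{theorem}\label{th:main}
Let $K$ be a totally real number field such that:
\begin{itemize}
\item[1)] $2$ is totally ramified in $K$;
\item[2)] condition \textup{(C)} holds.
\end{itemize}
Then the asymptotic Fermat's Last Theorem holds over $K$.
\end{theorem}

This contains Theorems 3 and 4 of \cite{Kr}. As in those statements, the bound on $p$ is not claimed
to be effective. We do not revisit the explicit results of \cite{Kr} for particular fields.

\section{The conditions (C) and (FS)}

Kraus's equivalence is no longer a step in the proof of the criterion. We recover it in
Section~\ref{se:equiv} from the same lemmas.

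\begin{theorem}[Kraus]\label{th:equiv}
Under \textup{(M)}, conditions \textup{(C)} and \textup{(FS)} are equivalent.
\end{theorem}

\partie{Part 2. The modular method}
\medskip

We write $G_K$ for the absolute Galois group of $K$, and $D_\fq\supset I_\fq$ for decomposition and
inertia groups at $\fq$. Quadratic characters and quadratic twists are allowed to be trivial. For an
elliptic curve $E/K$, we write $j_E$ for its invariant, $\Delta_\fq$ for a minimal discriminant at
$\fq$, and $\rho_{E,p}$ for the representation of $G_K$ on $E[p]$.

We use Tate's uniformization \cite[Ch.~V]{Si2} in the following form. If $v_\fq(j_E)<0$, then a
quadratic twist of $E$ over $K_\fq$ is a Tate curve. A Tate curve has multiplicative reduction, and
for every prime $\ell$ its $\ell$-adic Tate module is an extension of $\Z_\ell$ by $\Z_\ell(1)$. Its
$p$-torsion is unramified if $\fq\nmid p$ and $p\mid v_\fq(j_E)$.

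\section{The elliptic curve $E/K$}

\subsection{Reduction}
Given $A,B,C\in K^*$ with $A+B+C=0$, consider the curve
\begin{equation}\label{eq:curve}
y^2=x(x-A)(x+B),
\end{equation}
for which $c_4=16(A^2-BC)$, $\Delta=16(ABC)^2$ and $j=c_4^3/\Delta$. Let $m_\fq$ be the difference
between the largest and the smallest of $v_\fq(A),v_\fq(B),v_\fq(C)$.

\begin{lemma}\label{le:j}
\textup{1)} If $m_\fq=0$, then $v_\fq(j)\ge0$. If $m_\fq>0$, then $v_\fq(j)=8v_\fq(2)-2m_\fq$.

\textup{2)} If $\fq$ is odd, the curve has a semistable quadratic twist over $K_\fq$. It is itself
semistable at $\fq$ if the smallest of the three valuations is $0$.
\end{lemma}

\begin{proof}
Scaling $(A,B,C)$ amounts to a quadratic twist, so we may assume that the smallest valuation is $0$.
Then two of $A,B,C$ are units at $\fq$ and the third has valuation $m_\fq$. If $m_\fq>0$, then
$A^2-BC$ is a unit. This gives 1). For odd $\fq$ it shows that $\Delta$ or $c_4$ is a unit, which
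gives 2).
\end{proof}

Now let $(a,b,c)$ be a solution of \eqref{eq:fermat} with $p>4d$. The Frey curve $E_0$ is the curve
\eqref{eq:curve} with $(A,B,C)=(a^p,b^p,c^p)$. Every $m_\fq$ is a multiple of $p$. Moreover
$m_\LL>0$, because $1+1+1\neq0$ in $O_K/\LL$. Hence
\begin{equation}\label{eq:vj}
v_\LL(j_{E_0})=8d-2m_\LL\le 8d-2p<0,\qquad p\nmid v_\LL(j_{E_0}).
\end{equation}
In particular, $E_0$ has a semistable quadratic twist over $K_\LL$ as well.

\begin{proposition}\label{pr:T}
There is a finite set $T$ of odd primes, depending only on $K$, such that $E_0$ has a quadratic
twist $E/K$ which is semistable outside $T$. If $h_K^+$ is odd, one can take $T=\emptyset$.
\end{proposition}

\begin{proof}
The class group and $K_\LL^*/K_\LL^{*2}$ are finite. We can therefore choose $T$ so that the ring
$R$ of $(T\cup\{\LL\})$-integers is principal and $R^*$ maps onto $K_\LL^*/K_\LL^{*2}$. Scale
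$(a,b,c)$ so that $aR+bR+cR=R$. By Lemma~\ref{le:j}, the curve is then semistable outside
$T\cup\{\LL\}$. A twist by a suitable element of $R^*$ preserves this and makes it semistable at
$\LL$.

Suppose that $h_K^+$ is odd. For each $\fq$, choose a quadratic character $\chi_\fq$ of $K_\fq^*$,
trivial for almost all $\fq$, such that the corresponding local twist of $E_0$ is semistable. The
product of the $\chi_\fq$ is a quadratic character $\psi$ of $U=\R_{>0}^d\times\prod_\fq O_\fq^*$.
The map from $U$ to the id\`ele class group has open image of index $h_K^+$, and its kernel is the
group $U_K^+$ of totally positive units. As $h_K^+=h_K\,[U_K^+:O_K^{*2}]$, these units are squares.
So $\psi$ descends to the image of $U$, and $x\mapsto\psi(x^{h_K^+})$ extends it to a quadratic
id\`ele class character $\chi$. Every $\chi\chi_\fq$ is unramified at $\fq$, so the twist of $E_0$
by $\chi$ is semistable everywhere.
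\end{proof}

We fix such a set $T$, empty if $h_K^+$ is odd, and work with $E$. Like $E_0$, it has full rational
$2$-torsion.

\begin{lemma}\label{le:local}
\textup{1)} $E$ has multiplicative reduction at $\LL$, and $p\nmid v_\LL(\Delta_\LL)$.

\textup{2)} For odd $\fq\notin T$, we have $p\mid v_\fq(\Delta_\fq)$.

\textup{3)} At every odd $\fq$, the conductor exponent of $E$ is at most $2$. If also $\fq\nmid p$,
the twist of $E[p]$ by some quadratic character of $D_\fq$ is unramified.
\end{lemma}

\begin{proof}
A curve which is semistable at $\fq$ has $v_\fq(\Delta_\fq)=\max(0,-v_\fq(j))$. So 1) follows from
\eqref{eq:vj}. For odd $\fq$ this maximum is $2m_\fq$, a multiple of $p$. This gives 2), and shows
that a local semistable twist of $E$ has unramified $p$-torsion if $\fq\nmid p$. Finally, quadratic
characters are tame at odd primes, so the conductor has no wild part there.
\end{proof}

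\subsection{Modularity}
An elliptic curve over $K$ is \emph{modular} if it shares its $L$-function with a newform whose
level is its conductor.

\begin{theorem}[Freitas, Le Hung and Siksek \cite{FLS}; see {\cite[Th.~5]{FS}}]\label{th:mod}
The non-modular elliptic curves over $K$ have only finitely many $j$-invariants.
\end{theorem}

By \eqref{eq:vj}, $v_\LL(j_E)$ tends to $-\infty$ as $p$ grows. So $E$ is modular once $p$ exceeds a
bound depending only on $K$.

\section{The representation $\rho_{E,p}$}

\begin{theorem}[Merel \cite{Me}]\label{th:merel}
If an elliptic curve over a number field of degree at most $n$ has a rational point of prime order
$p$, then $p$ is bounded in terms of $n$.
\end{theorem}

\begin{proposition}\label{pr:irr}
Once $p$ exceeds a bound depending only on $K$, $\rho_{E,p}$ is irreducible.
\end{proposition}

\begin{proof}
Take $p>4^d$, unramified in $K$ and prime to $T$, and suppose that $\rho_{E,p}$ is reducible. By
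Tate's uniformization at $\LL$, one of its two diagonal characters $\theta:G_K\to\F_p^*$ is
quadratic on $D_\LL$. Thus $\theta^2$ is trivial on $D_\LL$. It is also trivial at the real places,
and it is unramified at the odd primes $\fq\nmid p$ by Lemma~\ref{le:local}.

At a prime $\pp\mid p$ the curve is semistable. It is not supersingular, since $I_\pp$ would then
act irreducibly. Hence $\theta$ coincides on $I_\pp$ with $1$ or with the cyclotomic character
$\omega$ \cite[\S\S1.11--1.12]{Se}. Let $k\le d$ be the sum of the degrees $[K_\pp:\Q_p]$ over the
primes of the second kind. The local Artin symbol of $2$ at $\pp$ lies in the inertia group, and
$\omega$ takes the value $2^{-[K_\pp:\Q_p]}$ on it. The reciprocity law, applied to $\theta^2$ and
the principal id\`ele $2$, therefore gives
$$4^k\equiv1\pmod p.$$
As $p>4^d$, we get $k=0$. So $\theta^2$ is unramified at all places, and $\theta^{2h_K}=1$. The field
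cut out by $\theta$ thus has degree at most $2h_Kd$ over $\Q$. Over this field, $E$ or a
$p$-isogenous curve has a rational point of order $p$. Theorem~\ref{th:merel} now bounds $p$.
\end{proof}

\section{Level lowering}

\begin{theorem}[Fujiwara, Jarvis, Rajaei; see {\cite[Th.~7]{FS}}]\label{th:LL}
Let $p\ge5$ be unramified in $K$, and let $E/K$ be a modular elliptic curve of conductor $N$ with
$\rho_{E,p}$ irreducible. Assume that at each $\pp\mid p$ the curve is semistable and
$p\mid v_\pp(\Delta_\pp)$. Let $M$ be the product of the primes $\fq$ of multiplicative reduction
with $p\mid v_\fq(\Delta_\fq)$. Then there are a newform $\ff$ of level $N/M$ and a prime
$\varpi\mid p$ of $\Q_\ff$ such that $\rho_{E,p}$ is isomorphic, after extension of scalars, to the
representation modulo $\varpi$ attached to $\ff$.
\end{theorem}

\begin{proposition}\label{pr:form}
Suppose that the asymptotic Fermat's Last Theorem fails over $K$. Then there is a rational newform
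$\ff$ with the following properties.
\begin{itemize}
\item[1)] Its level is $\LL$ times a divisor of $\prod_{\fq\in T}\fq^2$.
\item[2)] For all $p$ in an infinite set $P$, its representation modulo $p$ is $\rho_{E_p,p}$, where
$E_p$ is the curve attached by Proposition~\ref{pr:T} to a solution of exponent $p$. These
representations are irreducible.
\item[3)] It satisfies \eqref{eq:cong} for every odd $\fq\notin T$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a solution, and hence a curve $E_p$, for each of infinitely many $p$. For large $p$,
Theorem~\ref{th:LL} applies, and by Lemma~\ref{le:local} it gives a newform with level as in 1).
There are finitely many such newforms, so one of them, $\ff$, occurs for an infinite set $P$ of
exponents.\footnote{Allowing a character in Theorem~\ref{th:LL} would change nothing. There would
still be finitely many forms, and comparing determinants for all $p\in P$ would show that $\ff$ has
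trivial character.}

Fix an odd $\fq\notin T$. For $p\in P$ prime to $\fq$, the trace of $\rho_{E_p,p}(\Frob_\fq)$ is the
reduction of the integer
$$t_p=\Norm(\fq)+1-\#E_p(O_K/\fq)\qquad\text{or}\qquad t_p=\pm(\Norm(\fq)+1),$$
according as $E_p$ has good or multiplicative reduction at $\fq$. In both cases
$$|t_p|\le\Norm(\fq)+1\qquad\text{and}\qquad t_p\equiv\Norm(\fq)+1\pmod4 .$$
In the first case this follows from Hasse's bound and the injectivity of reduction on $E_p[2]$. In
the second it holds because $\Norm(\fq)+1$ is even.

Some value $t$ is therefore taken by infinitely many $t_p$. The algebraic integer $a_\fq(\ff)-t$ is
divisible by infinitely many primes of $\Q_\ff$, so $a_\fq(\ff)=t$. This proves 3). It also shows
that $\ff$ shares almost all its eigenvalues with each of its Galois conjugates. By strong
multiplicity one, $\ff$ is rational.
\end{proof}

If $T$ is empty, the form $\ff$ contradicts (C). \emph{This proves Theorem~\ref{th:main} when
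$h_K^+$ is odd, and in particular Theorem~4 of \cite{Kr}.}

\partie{Part 3. Theorems \ref{th:main} and \ref{th:equiv}}

\section{Proof of Theorem \ref{th:main}}

It remains to remove the primes of $T$ from the level.

\begin{proposition}\label{pr:twist}
Let $F/K$ be an elliptic curve such that:
\begin{itemize}
\item[1)] $v_\LL(j_F)<0$;
\item[2)] for each odd $\fq$, some quadratic twist of $F$ over $K_\fq$ has good reduction;
\item[3)] $a_\fq(F)\equiv\Norm(\fq)+1\pmod4$ for almost all $\fq$.
\end{itemize}
Then $F$ has a quadratic twist of conductor $\LL$ which satisfies the congruence in \textup{3)} at
every odd prime.
\end{proposition}

\begin{proof}
Let $\rho$ be the representation of $G_K$ on $V=T_2(F)\otimes\Q_2$. At an odd prime of good
reduction, $\det(1-\rho(\Frob_\fq))=\Norm(\fq)+1-a_\fq(F)$. By 3) and Chebotarev's theorem,
\begin{equation}\label{eq:det}
\det(1-\rho(g))\in4\Z_2\qquad\text{for all } g\in G_K .
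\end{equation}

Let $\chi_\LL$ be a quadratic character of $D_\LL$ which twists $F$ into a Tate curve. Then $D_\LL$
stabilizes a line $W\subset V$ and acts on $V/W$ by $\chi_\LL$. For odd $\fq$, let $\chi_\fq$ be a
quadratic character of $D_\fq$ given by 2). The group $I_\fq$ acts on $V$ by the scalars $\chi_\fq$,
so it too stabilizes $W$, and it acts on $V/W$ by $\chi_\fq$.

Lemma~\ref{le:matrix} of the Appendix now gives a quadratic character $\chi$ of $G_K$ equal to
$\chi_\LL$ on $D_\LL$ and to $\chi_\fq$ on $I_\fq$ for every odd $\fq$. The twist of $F$ by $\chi$
is a Tate curve at $\LL$ and has good reduction elsewhere, so its conductor is $\LL$. By the same
lemma, $\rho$ is trivial modulo $2$ on some lattice, and hence so is $\chi\rho$. Thus $\chi\rho$
satisfies \eqref{eq:det}, which gives the congruence at every odd prime.
\end{proof}

\begin{theorem}[Blasius, Hida; see {\cite[Th.~8]{FS}} and the remark following it]\label{th:ES}
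Let $\ff$ be a rational newform of level $N$, and suppose that some prime divides $N$ exactly once.
Then there is an elliptic curve over $K$ of conductor $N$ with the same $L$-function as $\ff$.
\end{theorem}

Suppose that the asymptotic theorem fails. Take $\ff$ and $P$ from Proposition~\ref{pr:form}, and
let $F$ be the curve attached to $\ff$ by Theorem~\ref{th:ES}. It is multiplicative at $\LL$, and
it satisfies conditions 1) and 3) of Proposition~\ref{pr:twist}.

We check condition 2). For $p\in P$ we have $F[p]\simeq E_p[p]$, since the two modules have the same
semisimplification and the second is irreducible. Fix an odd $\fq$. By Lemma~\ref{le:local}, for
each $p\in P$ prime to $\fq$, one of the four quadratic twists of $F$ over $K_\fq$ has unramified
$p$-torsion. One twist has this property for infinitely many $p$. It has good reduction by the
criterion of N\'eron--Ogg--Shafarevich \cite[Th.~VII.7.1]{Si1}.

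Let $\chi$ be the character of the twist given by Proposition~\ref{pr:twist}. The newform associated
with $\ff\otimes\chi$ corresponds to this twist of $F$, and its level is the conductor of that curve
\cite{Ca}. It is therefore a rational newform of level $\LL$ satisfying \eqref{eq:cong} at every odd
prime. This contradicts (C) and proves Theorem~\ref{th:main}. \qed

\section{Proof of Theorem \ref{th:equiv}}\label{se:equiv}

We follow the outline of \cite{Kr}, with Proposition~\ref{pr:twist} in place of the computation of
minimal models.

Suppose that $\lambda$ violates (FS), and take $(A,B,C)=(\lambda,1-\lambda,-1)$ in \eqref{eq:curve}.
This curve has full rational $2$-torsion and good reduction at the odd primes. As $m_\LL>4d$, it has
$v_\LL(j)<0$. The twist given by Proposition~\ref{pr:twist} is modular by (M), and its newform
violates (C).

Conversely, suppose that $\ff$ violates (C). Theorem~\ref{th:ES} gives a curve of conductor $\LL$,
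which satisfies \eqref{eq:det} by Chebotarev's theorem. The lattice of Lemma~\ref{le:matrix}
corresponds to an isogenous curve with full rational $2$-torsion, that is, to a curve of the form
\eqref{eq:curve}. Lemma~\ref{le:j} gives $m_\fq=0$ for odd $\fq$, and $m_\LL>4d$. Label $A,B,C$ so
that $v_\LL(A/C)=m_\LL$. Then $\lambda=-A/C$ satisfies $1-\lambda=-B/C$ and violates (FS). \qed

\partie{Part 4. Appendix}

\begin{lemma}\label{le:matrix}
Let a profinite group $G$ act continuously on a two-dimensional $\Q_2$-vector space $V$, with
$\det(1-g)\in4\Z_2$ for all $g\in G$.

\textup{1)} There is a stable lattice $\Lambda\subset V$ such that $G$ acts trivially on
$\Lambda/2\Lambda$.

\textup{2)} For each line $W\subset V$ there is a continuous character $\chi:G\to\{\pm1\}$ with the
following property: if $g$ stabilizes $W$ and acts on $V/W$ by $\varepsilon\in\{\pm1\}$, then
$\chi(g)=\varepsilon$.
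\end{lemma}

\begin{proof}
1) Start with any stable lattice. An element of order $3$ in $\GL_2(\F_2)\simeq S_3$ has
$\det(1-g)\ne0$. So the image of $G$ modulo $2$ has order at most $2$, and it fixes a nonzero
vector. In a suitable basis $(e_1,e_2)$, every $g\in G$ thus has a matrix
$$\begin{pmatrix}\alpha(g)&\beta(g)\\ \gamma(g)&\delta(g)\end{pmatrix}$$
with $\alpha,\delta$ odd and $\gamma$ even. Then $\det(1-g)\equiv-\beta\gamma\pmod 4$, so each $g$
satisfies $2\mid\beta$ or $4\mid\gamma$. Each of these two conditions defines a subgroup. A group is
not the union of two proper subgroups, so one condition holds on all of $G$. In the first case take
for $\Lambda$ the lattice with basis $(e_1,e_2)$, and in the second the lattice with basis
$(e_1,2e_2)$.

2) Write the matrices in a basis of $\Lambda$ whose first vector lies in $W$. Now $\beta$ and
$\gamma$ are both even, so
$$\delta(gh)=\gamma(g)\beta(h)+\delta(g)\delta(h)\equiv\delta(g)\delta(h)\pmod4 .$$
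Thus $\delta$ modulo $4$ is a character $\chi:G\to(\Z/4\Z)^*=\{\pm1\}$. An element $g$ which
stabilizes $W$ acts on $V/W$ by $\delta(g)$, so $\chi$ has the required property.
\end{proof}

\end{document}
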